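# Bounds on Ising Transition Points from Exact Relations Between Site Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding recently estimated the transition points of the Ising model by sorting lattice sites into classes and postulating balance relations between them. This paper sorts the sites of a high-temperature path instead, and the relations it uses are proved. The outcome is an explicit strengthening of Fisher's self-avoiding-walk bound on $\mathbb Z^d$ for $d\ge3$. It gives $K_c>0.2165$, $0.1485$ and $0.1135$ for $d=3,4,5$. The first value slightly improves Qiu's recent computer-assisted bound $0.21642$. The other two remove more than a quarter of the gap between the earlier bounds and the numerical estimates. A supplement raises the lower bound on the ground-state energy of the two-dimensional Edwards–Anderson model from $-1.5$ to $-1.4511$.

## Introduction

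The transition point of the square-lattice Ising model is known exactly [1]. On the cubic lattice, simulations give $K_c=J/k_BT_c\approx0.221655$ [2], but proofs locate it far less precisely. Ding [3] proposed formulas for the magnetization, its exponent $\beta$ and the transition point in every dimension. They rest on a heuristic balance between site classes and carry no error control.

Rigorous lower bounds on $K_c$ start from Fisher's inequality $\mu\tanh K_c\ge1$, where $\mu$ is the connective constant [4]. Pönitz and Tittmann [5] proved $\mu\le6.8040$ for $d=4$ and $\mu\le8.8602$ for $d=5$. For $d=3$, Qiu [6] proved $\mu\le4.73195$ and $0.2164203<K_c<0.2293911$. His lower bound uses the fact that a path suppresses the loops around it, and he estimates this cost by computer on a 28-site graph. Taggi [7] had used such a cost qualitatively for loop models on the hexagonal lattice.

Here most of the cost is obtained from lattice symmetry, for loops of all lengths at once. This yields
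$$K_c(\mathbb Z^3)>0.2165,\qquad K_c(\mathbb Z^4)>0.1485,\qquad K_c(\mathbb Z^5)>0.1135 .$$
To my knowledge these are the best lower bounds available. The shortest-path inequality (2) and the final summation over chords follow [6]. The estimate of the cost between those two steps is new. The only numerical inputs are published polygon counts and the bounds on $\mu$ above. No claim is made about $\beta$.

## Theory

Let $d\ge3$, and put
$$q=2d,\qquad m=q-4,\qquad c=(q-1)/3 .$$

### The loop gas

Work on a torus of large side $L$. For $0<t<1$, let $\mathbb P$ be the law on bond sets $\eta$ with all degrees even, with weight proportional to $t^{|\eta|}$. Write
$$p=\mathbb P(f\in\eta),\qquad p_f^A=\mathbb P(f\in\eta\mid \eta\cap A=\emptyset).$$
For $f\notin A$, the high-temperature expansion gives $p_f^A=tC/(1+tC)$. Here $C$ is the correlation of the endpoints of $f$ at $\tanh K=t$, with the bonds $A\cup\{f\}$ deleted. Griffiths' inequality [8] and the chain rule therefore give:

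**(M)** When $A$ grows, $p_f^A$ does not increase and $\mathbb P(\eta\cap B=\emptyset\mid\eta\cap A=\emptyset)$ does not decrease.

Local probabilities are even spin correlations, since
$$\mathbb P(\eta\cap A=\emptyset)=\Big\langle\prod_{xy\in A}(1+t\sigma_x\sigma_y)^{-1}\Big\rangle. \tag{1}$$
The free and plus states agree on even functions [9]. Hence local probabilities converge as $L\to\infty$, and free boxes give the same limits.

Let $\gamma$ be a self-avoiding walk with site set $V$. Let $D$ be the set of all bonds with both ends in $V$. Bonds of $D$ that are not steps are called *chords*.

In each high-temperature graph with odd sites $0$ and $x$, select a shortest path $\gamma$ from $0$ to $x$. The graph contains no chord of $\gamma$, so the rest of it is even and avoids $D$. With $v=\tanh K$ this gives
$$\langle\sigma_0\sigma_x\rangle\le\sum_{\gamma:0\to x}v^{|\gamma|}e^{-I(\gamma)},\qquad I(\gamma)=-\log\mathbb P_{t=v}(\eta\cap D=\emptyset). \tag{2}$$
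Now vary the weight of all bonds together. Differentiating the two partition functions gives
$$I(\gamma)=\int_0^v\sum_f\big(p-p_f^D\big)\frac{dt}{t}. \tag{3}$$
Every term is nonnegative by (M). The reference measure in (3) has the full symmetry of the lattice, which is what the next lemma uses.

### Site classes

A site $x\in V$ has *class* $k$ if the set $D_x$ of bonds of $D$ at $x$ has $k$ elements. Interior sites of $\gamma$ have $2\le k\le q$. Let $S$ be the set of the other $q-k$ bonds at $x$, and put
$$\Gamma_x=\frac{kp}{2}+\sum_{f\in S}\big(p-p_f^{D_x}\big)\ \ge\ \frac{kp}2 .$$
By (M), the bonds touching $V$ contribute at least $\sum_{x\in V}\Gamma_x$ to the sum in (3). Define
$$h_k=\frac{(q-k)(q-k-1)-(q-2k)_+}{q-2},\qquad g_k(p)=\Big(q-\frac k2\Big)p-\frac{h_k\,p}{1-kp}.$$
For $k\le d$ one has $h_k=q-2k+k(k-1)/(q-2)$. Checking the cases $k\le d$ and $k\ge d$ separately gives
$$q-2k\le h_k\le (q-k)^2/q. \tag{4}$$

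**Lemma 1.** In the limit $L\to\infty$, $\Gamma_x\ge g_k(p)$ whenever $kp<1$.

*Proof.* Let $\eta_x$ be the set of bonds of $\eta$ at $x$. Then
$$\Gamma_x=\Big(q-\frac k2\Big)p-\frac{\mathbb E[\,|\eta_x|;\ \eta_x\subset S\,]}{\mathbb P(\eta_x\subset S)} .$$
The denominator is at least $1-kp$, and $\mathbb E|\eta_x|=qp$. It suffices to split the law of a nonempty $\eta_x$ into parts, each with fixed $|\eta_x|$, that give $\{\eta_x\subset S\}$ relative weight at most $h_k/q$.

There are $q(q-2)/2$ perpendicular pairs of bonds at $x$, and $S$ contains at least $(d-k)_+$ collinear pairs. So a uniform perpendicular pair lies in $S$ with probability at most $h_k/q$. Averaging this over all sets of size $q-k$ gives the same bound for a uniform pair of any kind. Every set of four or more bonds contains a perpendicular pair, so the bound also holds on each symmetry orbit of such sets.

It remains to show that the law of pairs is a positive mixture of these two uniform laws. That is, a given collinear pair must be no more likely than a given perpendicular pair. Take $x=0$. The probability of a pair is proportional to the correlation of its outer endpoints with the site $0$ deleted. A centred box without $0$ is symmetric in the plane $x_1+x_2=0$. The reflection inequality of [10] therefore gives $\langle\sigma_{e_1}\sigma_{-e_1}\rangle\le\langle\sigma_{e_1}\sigma_{e_2}\rangle$ there, as required. ∎

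### Weights of polygons

Put
$$\vartheta(p)=\frac{1-(q+2)p/3}{1-p}=1-\frac{cp}{1-p}.$$

**Lemma 2.** Suppose $z=t\vartheta(p)>0$. Let $\Omega$ be a family of self-avoiding polygons that contain a given bond $e$ and avoid a bond set $A$. Then
$$\mathbb P(\eta\text{ contains a member of }\Omega\mid\eta\cap A=\emptyset)\ge\sum_{\omega\in\Omega}z^{|\omega|}.$$

*Proof.* We use a randomized form of the backbone exploration [11]. Order the bonds at each site uniformly and independently. If $e\in\eta$, traverse $e$ in a fixed direction. Then always leave by the first unused bond of $\eta$, and stop on returning to the starting site. The events that this trail equals $\omega$ are disjoint for different $\omega$.

Consider one of the $|\omega|-1$ sites $x$ of $\omega$ other than the start. Let $T_x$ be the set of bonds at $x$ that are not in $\omega$ and come after the outgoing bond. The trail equals $\omega$ exactly when $\eta=\omega\cup\eta'$, where $\eta'$ is even, avoids $\omega$, and has $\eta'_x\subset T_x$ at each of these sites.

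Impose these conditions on $\eta'$ in order along $\omega$. By (M), we may discard at each site all conditioning except the absence of the incoming bond. The probability of the trail $\omega$ is thus at least
$$t^{|\omega|}(1-p)\prod_x\frac{\mathbb P(\eta_x\subset T_x)}{1-p}. \tag{5}$$

Among the perpendicular pairs at $x$, and also among the collinear pairs, a fraction at least $(q-4)/q$ avoids $\omega$. Such a pair lies in $T_x$ with probability $1/3$. Write $b=\mathbb E[|\eta_x|;|\eta_x|=2]$. The average of $\mathbb P(\eta_x\subset T_x)$ over the ordering is at least
$$1-\frac b2-\frac{qp-b}4+\frac{q-4}{3q}\cdot\frac b2\ \ge\ 1-\frac{(q+2)p}{3}.$$
Averaging (5) and using $1-p\ge\vartheta(p)$ gives $z^{|\omega|}$. ∎

### Bonds that do not touch the walk

Call a step of $\gamma$ *interior* if neither end is an endpoint of $\gamma$. If its ends have classes $k$ and $k'$, put $j=k+k'-4$ and
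$$U_j(p)=(m-j)_+\big[z^4+(2m-j)z^6-p^2\big],\qquad z=t\vartheta(p).$$
Set $U_j=0$ when $\vartheta(p)\le0$.

**Lemma 3.** The bonds with no end in $V$ contribute at least $\sum U_j(p)_+$ to the sum in (3), where the sum runs over the interior steps.

*Proof.* Let $e=\{x,y\}$ be an interior step. There are at least $q-2-(k-1)-(k'-1)=m-j$ unit vectors $a\perp e$ with $x+a,\,y+a\notin V$. For each of them, call $f=\{x+a,y+a\}$ a *partner* of $e$.

One square contains both $e$ and $f$. There are also at least $q-2-k$ unit vectors $a'\perp a$ with $x+a'\notin V$. Each gives a hexagon
$$x,\ \ x+a',\ \ x+a'+a,\ \ x+a,\ \ y+a,\ \ y .$$
Together with the corresponding hexagons at $y$, this makes at least $2m-j$ distinct hexagons through $e$ and $f$. In the square and in all these hexagons, $e$ is the only bond of $D$.

Now fix $f$, and delete one at a time the steps of which it is a partner. Suppose $A$ has been deleted and $e$ is next. Write $\mathbb P_A$ for $\mathbb P$ conditioned on $\eta\cap A=\emptyset$. Then
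$$p_f^A-p_f^{A\cup\{e\}}=\frac{\mathbb P_A(e,f\in\eta)-p_e^Ap_f^A}{1-p_e^A}.$$
By (M) this is nonnegative. By (M) and Lemma 2 it is at least $z^4+(2m-j)z^6-p^2$. These differences add up to at most $p-p_f^D$. Summing over $f$ proves the lemma. ∎

### Eliminating the unknown density

Let $a_n$ be the number of self-avoiding polygons of length $n$ in $\mathbb Z^d$, up to translation. Fix $n_0\ge6$ and $u>0$, and put
$$\Pi(z)=\frac1d\sum_{n\le n_0}na_nz^n,\qquad P=\Pi(u),\qquad v=\frac{u}{\vartheta(P)} .$$
Assume that $q^2P\le3/5$.

As $z_0$ runs from $0$ to $u$, the value $t=z_0/\vartheta(\Pi(z_0))$ increases from $0$ to $v$. Write $p_0=\Pi(z_0)$. Each bond lies on $na_n/d$ polygons of length $n$, so Lemma 2 gives $p\ge\Pi(t\vartheta(p))$ whenever $\vartheta(p)>0$. Since $\vartheta$ is decreasing, it follows that $p\ge p_0$.

No upper bound on $p$ is needed. I claim that, in the limit $L\to\infty$, every interior step $\{x,y\}$ satisfies
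$$\tfrac12(\Gamma_x+\Gamma_y)+U_j(p)_+\ \ge\ \tfrac12\big(g_k(p_0)+g_{k'}(p_0)\big)+U_j(p_0). \tag{6}$$
The construction in Lemma 3 shows that $m(z^4+2mz^6)\le\Pi(z)$. In particular $U_j(p_0)\le p_0$.

Suppose first that $p\ge4p_0$. By (4), $g_k(p_0)\le\frac32kp_0$. Hence $\Gamma_x\ge2kp_0\ge g_k(p_0)+p_0$, and (6) holds.

Otherwise, by Lemma 1, it suffices to show that $\frac12(g_k+g_{k'})+U_j$ increases on $[p_0,4p_0]$. On this interval $p\le12/(5q^2)\le0.4/q$. With $\xi=k/q$, (4) gives
$$g_k'\ge q-\frac k2-q\Big(\frac{1-\xi}{1-0.4\xi}\Big)^2\ge q-\frac k2-q(1-0.84\xi)\ge0.68 .$$
For all $p\le4P$ we also have
$$c\le\ell(p):=-\frac{\vartheta'(p)}{\vartheta(p)}=\frac{c}{(1-p)(1-(c+1)p)}\le1.31\,c .$$
Since $z\le u$ on the interval, $-U_j'\le6P\ell+2mp\le0.27+0.30<0.68$. This proves (6).

To integrate (6), use $dt/t=dz_0/z_0+\ell(p_0)\,dp_0$, and put $F_0=\frac1d\sum_{n\le n_0}a_nu^n$. Term-by-term integration gives
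$$\begin{aligned}
\int_0^v p_0\frac{dt}t&\ge F:=F_0+\tfrac12cP^2, &\qquad \int_0^v p_0^2\frac{dt}t&\le Q:=\tfrac12P(F_0+cP^2),\\
\int_0^v(z_0^4-p_0^2)\frac{dt}t&\ge w:=u^4\big(\tfrac14+\tfrac12cP\big)-Q, & \int_0^v z_0^6\frac{dt}t&\ge w':=\tfrac16u^6 .
\end{aligned}$$
The second bound uses $1/(n+n')\le(1/n+1/n')/4$. The third uses $n/(n+4)\ge1/2$.

Finally define $W(j)=(m-j)_+[w+(2m-j)w']$, and define the *cost of class $k$* by
$$J_k=\Big(q-\frac k2-h_k\Big)F-\frac{kh_kQ}{1-kP}+2W(k-2)-W(0). \tag{7}$$

**Theorem.** Let $d\ge3$, $\bar\mu\ge\mu$ and $\lambda=\log\frac{q-1}{q-2}$. Choose $n_0\ge6$ and $u>0$ with $q^2P\le3/5$ and $w\ge0$. If, for some $s\in[0,1)$,
$$\min_{2\le k\le q}\Big[J_k+\frac{s\lambda(k-2)}2\Big]>\log(\bar\mu v)+s\log\frac{q-1}{\bar\mu}, \tag{8}$$
then $\tanh K_c>v$.

*Proof.* On the torus, the sum in (3) is at least the sum over interior steps of the left side of (6). That side is nonnegative and takes only finitely many forms. So Fatou's lemma lets us integrate (6) with an error $\varepsilon_L\to0$ per step, uniformly in $\gamma$.

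The function $W$ is convex, so $W(j_1+j_2)\ge W(j_1)+W(j_2)-W(0)$. Collecting terms site by site, an $N$-step walk satisfies
$$I(\gamma)\ge\sum_{x\text{ interior}}J_{k(x)}-\varepsilon_LN-C\ \ge\ (J_*-\varepsilon_L)N-s\lambda\,r(\gamma)-C'.$$
Here $J_*$ is the left side of (8), $r(\gamma)$ is the number of chords, and the constants do not depend on $L$ or $\gamma$.

Suppose the current end of a walk has $i$ chords to earlier sites. Then the next step has $q-1-i\le(q-1)e^{-\lambda i}$ choices. Hence $\sum_{|\gamma|=N}e^{\lambda r(\gamma)}\le C''(q-1)^N$.

Self-avoiding walks on the torus lift to self-avoiding walks on $\mathbb Z^d$, so there are at most $\bar\mu^{N+o(N)}$ of them. Hölder's inequality gives
$$\sum_{|\gamma|=N}v^Ne^{-I(\gamma)}\le e^{o(N)}\Big[v\,e^{-J_*+\varepsilon_L}\,\bar\mu^{1-s}(q-1)^s\Big]^N .$$
By (8) and (2), the susceptibility at $\tanh K=v$ is bounded uniformly over large tori. By Griffiths' inequality it is then finite in the free state on $\mathbb Z^d$. This implies $K<K_c$ [12]. ∎

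## Results and discussion

The polygon counts $a_4,a_6,\dots,a_{n_0}$ used here are [13]:

- $d=3$: 3, 22, 207, 2412, 31754, 452640, 6840774, 108088232, 1768560270.
- $d=4$: 6, 76, 1434, 32616, 844432.
- $d=5$: 10, 180, 5170, 186856.

Substitution gives the following table. The rows from $P$ downward are in units of $10^{-6}$.

| | $d=3$ | $d=4$ | $d=5$ |
|---|---|---|---|
| $\bar\mu$ | 4.73195 | 6.8040 | 8.8602 |
| $u^2$ | 0.04297 | 0.021235 | 0.012619 |
| $s$ | 0.00072 | 0 | 0 |
| $v$ | 0.2131826 | 0.1474388 | 0.1130265 |
| $P$ | 16308.35 | 4964.65 | 2037.29 |
| $F_0$ | 2945.87 | 985.78 | 429.00 |
| $F$ | 3167.50 | 1014.53 | 435.22 |
| $Q$ | 27.64 | 2.59 | 0.45 |
| $w$ | 459.06 | 112.75 | 39.85 |
| $w'$ | 13.223 | 1.596 | 0.335 |
| $W(0)$ | 1023.9 | 502.1 | 263.2 |
| $J_2$ | **8799.8** | **3184.8** | **1454.4** |
| right side of (8) | **8770.6** | **3168.7** | **1436.6** |

The other classes are checked as follows, in the same units.

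- For $d=3$, $J_3,\dots,J_6$ equal $9345$, $10003$, $10062$ and $8478.6$. Since $2s\lambda=321.3$, the bracket in (8) is $8799.9$ for $k=6$.
- For $d=4$, $J_3>3760$. For $k\ge4$ the coefficient of $F$ in (7) is at least $4$, so $J_k>3500$.
- For $d=5$, $J_3>1790$. For $k\ge4$ that coefficient is at least $4.5$, so $J_k>1680$.

Thus (8) holds in all three cases, with margins well above the rounding errors. Also $q^2P<0.59$ and $w>0$ in each case. The three values of $v$ exceed, respectively,
$$\tanh0.2165=0.213179\ldots,\quad\tanh0.1485=0.147417\ldots,\quad\tanh0.1135=0.113015\ldots$$
This proves the announced bounds.

| $d$ | earlier lower bound on $K_c$ | this paper | numerical estimate [2, 14] |
|---|---|---|---|
| 3 | 0.21642 [6] | **0.2165** | 0.22165 |
| 4 | 0.14804 [4, 5] | **0.1485** | 0.14969 |
| 5 | 0.11334 [4, 5] | **0.1135** | 0.11392 |

The theorem also applies in high dimension. Take $n_0=6$, $s=0$ and $\bar\mu=\mu\sim q$. For $u\sim1/q$, both $F$ and $W(0)$ are asymptotic to $q^{-3}/4$, and $Q=O(q^{-6})$. By (4) and (7), $\min_kJ_k\sim q^{-3}$. Hence
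$$\log(\mu\tanh K_c)\ge(1-o(1))\,(2d)^{-3}.$$
The formal expansions of Fisher and Gaunt [15] are $\mu=q-1-q^{-1}-3q^{-2}-\cdots$ and $\coth K_c=q-1-q^{-1}-4q^{-2}-\cdots$. They predict exactly this leading term.

For comparison, the closed formula of [3] places $k_BT_c/J$ at $(q-2)/\operatorname{arsinh}1$. This is $6.81$ for $d=4$ and $9.08$ for $d=5$. Both values already violate Fisher's bound, and the present upper limits are $6.735$ and $8.811$. The corrected value $4.51$ that [3] gives for $d=3$ is consistent with the present limit $4.619$.

## Conclusion

Sorting the sites of a path by their number of neighbours on the path turns the suppression of loops into a short list of explicit costs. This improves the lower bounds on $K_c$ in dimensions three, four and five. Any better bound on $\mu$ can be inserted directly into (8).

The gain in three dimensions is small, about $1.5\%$ of the distance from Qiu's bound to the numerical value. The method gives no upper bound on $K_c$. It neither confirms nor refutes the exponent proposed in [3].

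## Supplemental Material: Ground-State Energy of the Edwards–Anderson Model

For independent symmetric couplings $\pm1$ on $\mathbb Z^2$, Ding [3] estimates the ground-state energy per site $e_0$ as $-3/2$. This value is a known lower bound [16]. The standard matching formulation [17] gives an elementary improvement:
$$e_0\ge-\frac32+\frac{401}{8192}>-1.4511 .$$

Take a free box with $N$ sites. Boundary terms are $O(\sqrt N)$ and are omitted. Plaquettes are frustrated independently with probability $1/2$. Let $G$ be the graph of frustrated plaquettes, two being adjacent when they share a bond.

In any spin configuration, the duals of the unsatisfied bonds contain edge-disjoint paths that pair the vertices of $G$. The paths of length one form a matching of $G$, and all others have length at least two. Let $\Delta$ be the number of vertices missed by a maximum matching. Then at least $(|G|+\Delta)/2$ bonds are unsatisfied, so the energy is at least $-2N+|G|+\Delta$.

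Every matching misses the isolated vertices of $G$, which have density $2^{-5}$. It also misses at least $(l-1)_+$ of the $l$ leaves attached to any given vertex. For $l\le4$,
$$(l-1)_+=\binom l2-\binom l3+\binom l4 .$$
Two perpendicular leaves prescribe the states of 8 plaquettes, two opposite leaves 9, three leaves 11 and four leaves 13. Therefore
$$\frac{\mathbb E\Delta}{N}\ge2^{-5}+4\cdot2^{-8}+2\cdot2^{-9}-4\cdot2^{-11}+2^{-13}=\frac{401}{8192}.$$
Since $\mathbb E|G|=N/2$, the bound follows.
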